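\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Hom}{\operatorname{Hom}}
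\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{The canonical bundle of the Emerton--Gee stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Emerton--Gee stack of \'etale $(\varphi,\Gamma)$-modules has trivial canonical bundle. This holds for every prime $p$, every $p$-adic field and every connected reductive group or $L$-group. The proof rests on a local formula for the determinant of the Herr complex in families, which involves neither $\varphi$ nor $\Gamma$. The same formula computes the canonical bundle for parabolic subgroups.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Stacks of local Langlands parameters}

Let $K$ be a finite extension of $\Q_p$. The categorical local Langlands correspondence compares representations of a $p$-adic group with coherent sheaves on a stack of parameters, and duality of representations is expected to match Serre duality. To make Serre duality explicit one needs two facts about the stack: that it is a local complete intersection, and what its canonical bundle is. With $\ell$-adic coefficients, $\ell\neq p$, both are known. The stack is a local complete intersection \cite{DHKM,FS,Zhu} and its canonical bundle is trivial \cite{Zhu}.

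With $p$-adic coefficients the stack of parameters is the \defterm{Emerton--Gee stack} $\cX_G$ of \'etale $(\varphi,\Gamma)$-modules with $G$-structure; we refer to \cite{EGH} for its role in the $p$-adic Langlands program. The following is known about it.
\begin{itemize}
\item It is a formal algebraic stack over $\Z_p$. This is due to Emerton and Gee \cite{EG} for $\GL_d$, and to Lin \cite{Lin} and Min \cite{Min2} for other groups.
\item For reductive $G$ its versal rings, the framed Galois deformation rings, are complete intersections \cite{BIP,PQ}.
\item For reductive $G$ its natural derived enhancement is classical, and the tangent complex is the shifted Herr complex of the adjoint module \cite{Min1,Min2}.
\end{itemize}
So the first of the two facts has a $p$-adic counterpart. To our knowledge the second has been open in general. (For $\GL_2$ over $\Q_p$ there are explicit descriptions of the relevant stacks, see \cite{JNW,DEG}.) The difficulty is that a family of \'etale $(\varphi,\Gamma)$-modules need not come from a representation of any group. There is then no finite complex of cochains in which the determinants of the individual terms could be cancelled against each other.

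\subsection*{The determinant of the Herr complex}

Let $A$ be an algebra of finite type over $\Z/p^a$ and $M$ an \'etale $(\varphi,\Gamma)$-module for $K$ with coefficients in $A$. Its Herr complex $\RG(M)$ is perfect over $A$, although its terms have infinite rank. Induction to $\Q_p$ turns $M$ into a finitely generated projective $A\ls{T}$-module $D(M)$. To any such module $D$ we attach a line bundle $\lambda(D)$ on $\Spec A$. If $D=\Lambda[1/T]$ for a projective $A\ps{T}$-module $\Lambda$, this line is $\det(\Lambda/T\Lambda)$.

\begin{theorem}[See Theorems \ref{thm:local} and \ref{thm:det}]
Let $M$ have rank $r\geq 1$ and let $\one$ be the trivial $(\varphi,\Gamma)$-module. There are isomorphisms
\[\det\RG(M)\cong\lambda(D(M))^{-1},\qquad \det\RG(M)\cong\det\RG(\det M)\otimes\det\RG(\one)^{\otimes(r-1)},\]
compatible with isomorphisms in $M$ and with arbitrary change of $A$.
\end{theorem}

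The content of the theorem lies in the two compatibilities, which make these into isomorphisms of line bundles on the stack. On the level of degrees the first one is the local Euler characteristic formula.

\subsection*{Volume forms}

A \defterm{volume form} on $\cX_G$ is a trivialization of the determinant of its cotangent complex (see Definition \ref{def:canonical}). Recall that $G$ is unimodular if it acts trivially on the determinant of its Lie algebra.

\begin{theorem}[See Theorems \ref{thm:volume} and \ref{thm:Lgroup}]
Let $G$ be a smooth affine group scheme over $\Z_p$ with connected fibers. Then $\cX_G$ has a volume form if, and only if, $G$ is unimodular. In particular, the canonical bundle of $\cX_G$ is trivial for every connected reductive group $G$. It is also trivial for the Emerton--Gee stack of an $L$-group.
\end{theorem}

There is no restriction on $p$, on $K$ or on the rank, and the trivialization is defined on the whole formal stack. For a parabolic subgroup we show that the canonical bundle is pulled back from the stack of the Levi quotient (Example \ref{ex:parabolic}).

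\subsection*{Relation to $\epsilon$-factors}

The proof has two steps. First, the determinant of the Herr complex is identified with the line which measures how $1-\gamma$ moves lattices in $D^{\psi=0}$, where $\gamma$ generates $\Gamma$. Second, $D^{\psi=0}$ is induced from arbitrarily small open subgroups of $\Gamma$. As the subgroup shrinks, the operator converges to multiplication by $-T$. The resulting isomorphisms of lines eventually form a geometric progression, and dividing by it gives a well-defined limit.

Several ingredients are taken from earlier work. The structure of $D^{\psi=0}$ and the map $1-\varphi\colon D^{\psi=1}\to D^{\psi=0}$ go back to Fontaine, Herr, Cherbonnier and Colmez \cite{Herr,CC,Colmez}. Nakamura \cite{Nakamura} uses them to study Kato's local $\epsilon$-conjecture in rank two. That conjecture concerns Galois representations over complete semilocal rings and prescribes the values of a trivialization at de Rham points. We work over the whole Emerton--Gee stack, and we make no claim about de Rham points. Lines attached to operators on Tate modules are used in the theory of de Rham $\epsilon$-factors \cite{BBE}, and we rely on Drinfeld's results \cite{Drinfeld} for Tate modules in families. The passage from a local formula for the determinant of cohomology to a volume form for unimodular groups is the one used for character stacks of finite CW complexes in \cite{NS}.

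\subsection*{Notation}

\begin{itemize}
\item A \defterm{coefficient ring} is an algebra of finite type over $\Z/p^a$ for some $a$. The letter $A$ always denotes a coefficient ring.
\item A construction is \defterm{natural} if it is compatible with isomorphisms and with base change along all maps of coefficient rings.
\item The determinant of a perfect complex is the graded line of \cite{KM}, with the Koszul sign rule. From Proposition \ref{prop:lambdadet} on, we forget the grading when comparing lines of different degrees.
\item Automorphisms of topological modules are continuous with continuous inverse.
\end{itemize}

\section{Preliminaries}

In this section we attach a line to an automorphism of a Tate module and describe its behavior under induction and under small perturbations.

\subsection{Pairs of maps}

All complexes in this subsection are bounded complexes of flat $A$-modules. Since $A$ is noetherian, such a complex is perfect exactly when its cohomology is finitely generated.

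\begin{defn}
A \defterm{pair} $P=(u,v\colon E\rightrightarrows E')$ consists of two maps of complexes whose cones are perfect. Its determinant is the graded line
\[\delta(P)=\Hom(\det\Cone(v),\det\Cone(u)).\]
A morphism of pairs consists of maps $E_1\to E_2$ and $E_1'\to E_2'$ commuting with $u$ and with $v$. It is \defterm{Fredholm} if both maps have perfect cones.
\end{defn}

If $E$ and $E'$ are perfect, the isomorphisms
\[\det E\otimes\det\Cone(v)\cong\det E'\cong\det E\otimes\det\Cone(u)\]
determine a generator $\tau_P\in\delta(P)$. It is the identity when $u=v$.

\begin{lm}\label{lm:fredholm}
A Fredholm morphism $P_1\to P_2$ induces an isomorphism $\delta(P_1)\cong\delta(P_2)$. These isomorphisms are compatible with composition, direct sums and extension of scalars.
\end{lm}
\begin{proof}
After replacing $P_2$ by a mapping cylinder, the morphism is termwise split injective and the quotient pair $P_2/P_1$ consists of perfect complexes. The cones of $u$ in $P_1$, $P_2$ and $P_2/P_1$ form a short exact sequence, and so do the cones of $v$. Hence $\delta(P_2)\cong\delta(P_1)\otimes\delta(P_2/P_1)$, and we send $x$ to $x\otimes\tau_{P_2/P_1}$.

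For a composite we may likewise assume $P_1\subset P_2\subset P_3$. We then need the equality $\tau_{P_3/P_1}=\tau_{P_2/P_1}\otimes\tau_{P_3/P_2}$. It follows by applying the compatibility of determinants with $3\times3$ diagrams \cite{KM} once to $u$ and once to $v$. The same compatibility treats direct sums. Extension of scalars is clear.
\end{proof}

\subsection{Lattices}

A finitely generated projective $A\ls{z}$-module $D$ has a canonical topology. A basis of neighborhoods of zero is given by the $z^i\fD$, where $\fD$ is any finitely generated $A\ps{z}$-submodule with $\fD[1/z]=D$. By a \defterm{Tate module} we mean a topological $A$-module isomorphic to such a $D$. It is flat over $A$.

\begin{defn}
A submodule of a Tate module $V$ is \defterm{bounded} if its image in $V/U$ is finitely generated for every open submodule $U$. A \defterm{lattice} is an open bounded $A$-submodule $\Lambda\subset V$ such that $V/\Lambda$ is projective.
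\end{defn}

We do not require lattices to be stable under $z$. A lattice is a topological direct summand of $V$. So it is flat, and its completed base change is again a lattice. If $\Lambda\subset\Lambda'$ are lattices, then $\Lambda'/\Lambda$ is finitely generated projective. If one lattice $\Lambda$ exists, the $z^i\Lambda$ provide arbitrarily small and arbitrarily large ones. We will use the following results.

\begin{thm}[{\cite[Theorems 3.4 and 3.7]{Drinfeld}}]\label{thm:drinfeld}
Every Tate module has a lattice after base change to a Nisnevich cover of $\Spec A$. Every element of $\K_{-1}(A)$ vanishes on a Nisnevich cover of $\Spec A$.
\end{thm}

Let $\alpha$ be an automorphism of a Tate module $V$ which has a lattice. A \defterm{lattice pair} for $\alpha$ is given by lattices $\Lambda,\Lambda'$ with $\Lambda+\alpha\Lambda\subset\Lambda'$. We view it as the pair $\Lambda\rightrightarrows\Lambda'$ in which $u=\alpha$ and $v$ is the inclusion. Its determinant is
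\begin{equation}\label{eq:latticepair}
\Hom\big(\det(\Lambda'/\Lambda),\det(\Lambda'/\alpha\Lambda)\big).
\end{equation}
Any two lattice pairs contain a third one and are contained in a fourth one. Inclusions of lattice pairs are Fredholm, so Lemma \ref{lm:fredholm} gives a transitive system of isomorphisms between the lines \eqref{eq:latticepair}.

\begin{defn}
We denote by $\lambda(\alpha)$ the common value of the lines \eqref{eq:latticepair}.
\end{defn}

This construction is natural. By Theorem \ref{thm:drinfeld} and descent it extends to Tate modules without a lattice.

\begin{remark}\label{rmk:dependence}
The line \eqref{eq:latticepair} depends on $\alpha$ only through the lattice $\alpha\Lambda$. The transition isomorphism for $(\Lambda_1,\Lambda_1')\subset(\Lambda_2,\Lambda_2')$ depends on $\alpha$ only through the lattices $\alpha\Lambda_i$ and the determinant of the map $\alpha\colon\Lambda_2/\Lambda_1\to\alpha\Lambda_2/\alpha\Lambda_1$.
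\end{remark}

\subsection{Induction}

The next statement lifts to determinant lines the identity $\det(1-\gamma)=\det(1-\gamma^m|_W)$ for a representation induced from $W$.

\begin{prop}\label{prop:induction}
Let $\gamma$ be an automorphism of a Tate module $V$. Suppose $V=\bigoplus_{j=0}^{m-1}\gamma^jW$ topologically, where $W$ is a Tate module with $\gamma^mW=W$. Let $g=\gamma^m|_W$ and assume that $1-g$ is an automorphism of $W$. Then:
\begin{enumerate}
\item $1-\gamma$ is an automorphism of $V$.
\item If $(\Lambda,\Lambda')$ is a lattice pair for $1-g$, then $L=\bigoplus_j\gamma^j\Lambda$ and $L'=L+\Lambda'$ form a lattice pair for $1-\gamma$. The inclusion $W\subset V$ induces isomorphisms
\[\Lambda'/\Lambda\cong L'/L,\qquad \Lambda'/(1-g)\Lambda\cong L'/(1-\gamma)L.\]
\item The resulting \defterm{induction isomorphism} $\lambda(1-g)\cong\lambda(1-\gamma)$ does not depend on $(\Lambda,\Lambda')$. It is natural and compatible with induction in stages.
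\end{enumerate}
\end{prop}
\begin{proof}
Let $V^0$ consist of the sums $\sum_j\gamma^jw_j$ with $\sum_jw_j=0$, so that $V=V^0\oplus W$. Define an automorphism $S$ of $V\cong W^m$ by
\[S(\gamma^jw)=\gamma^jw-\gamma^{j+1}w\quad(0\leq j\leq m-2),\qquad S(\gamma^{m-1}w)=\gamma^{m-1}w.\]
It is given by a unipotent triangular matrix with integer entries. We have
\begin{equation}\label{eq:factor}
1-\gamma=\big(\id_{V^0}\oplus(1-g)\big)\circ S.
\end{equation}
Indeed, the two sides agree on $\gamma^jw$ for $j\leq m-2$, and both send $\sum_j\gamma^jw$ to $(1-g)w$. This proves (1).

Put $L^0=L\cap V^0$. Then $L=L^0\oplus\Lambda$ and $L'=L^0\oplus\Lambda'$. As $SL=L$, equation \eqref{eq:factor} gives $(1-\gamma)L=L^0\oplus(1-g)\Lambda$. This proves (2).

For $\Lambda_1\subset\Lambda_2$ the determinant of $S$ on $L_2/L_1$ is $1$. By Remark \ref{rmk:dependence}, the transition isomorphisms between the pairs $(L,L')$ are therefore the same for $1-\gamma$ and for $\id\oplus(1-g)$. The summand on which both maps are the identity contributes the trivial line, with trivial transition isomorphisms. So the isomorphism in (3) is independent of the lattice pair. Its other properties are visible from the description in (2).
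\end{proof}

\subsection{Perturbations}

Let $D$ and $\fD$ be as above. For $A$-linear endomorphisms of $D$ we write $b_n\to b$ if for every $c$ and all sufficiently large $n$ we have
\[(b_n-b)(z^i\fD)\subset z^{i+c}\fD\qquad\text{for all }i\in\Z.\]

\begin{lm}\label{lm:perturb}
Suppose $b_n\to\id$. Then $b_n$ is an automorphism for large $n$. Given lattices $\Lambda_1\subset\Lambda_2$, for large $n$ we have $b_n\Lambda_i=\Lambda_i$ and $b_n$ induces the identity on $\Lambda_2/\Lambda_1$.
\end{lm}
\begin{proof}
The geometric series shows that $b_n$ is invertible for large $n$ and that $b_n^{-1}\to\id$. Choose $c$ with $z^c\fD\subset\Lambda_1\subset\Lambda_2\subset z^{-c}\fD$. For large $n$ both $b_n-\id$ and $b_n^{-1}-\id$ map $z^{-c}\fD$ into $z^c\fD$.
\end{proof}

\section{Local determinant lines}

In this section we study the line attached to multiplication by $z$ and show that it only depends on the top exterior power of the module.

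\begin{defn}
Let $D$ be a finitely generated projective $A\ls{z}$-module. Its \defterm{local determinant line} $\lambda(D)$ is the line $\lambda(z)$ of the automorphism $z\colon D\to D$.
\end{defn}

It is natural in $D$ and takes direct sums to tensor products. Its degree is the rank of $D$, as one sees over a field.

By a \defterm{model} of $D$ we mean a finitely generated projective $A[z^{-1}]$-module $N$ with an identification $N\otimes_{A[z^{-1}]}A\ls{z}=D$.

\begin{lm}\label{lm:model}
A model $N$ determines a natural isomorphism $\lambda(D)\cong\det(N/z^{-1}N)$, compatible with direct sums.
\end{lm}
\begin{proof}
We may assume that $D$ has a lattice. The module $D/N$ is flat over $A$, and for every lattice $\Lambda$ the map $\Lambda\to D/N$ has finitely generated kernel and cokernel. Both facts follow by writing $N$ as a summand of a free module. They also hold for $z^{-1}N$.

Consider the pair $D/z^{-1}N\rightrightarrows D/N$ in which $u$ is multiplication by $z$ and $v$ is the projection. The map $u$ is bijective and $v$ is surjective with kernel $N/z^{-1}N$. So the determinant of this pair is $\det(N/z^{-1}N)$. Every lattice pair for $z$ maps to it by a Fredholm morphism, compatibly with inclusions. Now apply Lemma \ref{lm:fredholm}.
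\end{proof}

\begin{lm}\label{lm:stablemodel}
Nisnevich locally on $\Spec A$, the module $D\oplus A\ls{z}^m$ has a model for some $m$.
\end{lm}
\begin{proof}
Localization and excision \cite[Theorems 7.1 and 7.4]{TT} for the divisor $z=0$ in $\bP^1_A$ give an exact sequence
\[\K_0(A[z^{-1}])\oplus\K_0(A\ps{z})\longrightarrow\K_0(A\ls{z})\longrightarrow\K_{-1}(\bP^1_A)\cong\K_{-1}(A)^{\oplus2},\]
functorial in $A$. By Theorem \ref{thm:drinfeld} we may assume that the image of $[D]$ on the right is zero. Since $\K_0(A\ps{z})=\K_0(A)$, the class $[D]$ then comes from $\K_0(A[z^{-1}])$. Every element of this group is the difference of a projective module and a free module. Two projective modules with the same class are stably isomorphic, which gives the claim.
\end{proof}

\begin{prop}\label{prop:lambdadet}
For $D$ of constant positive rank there is a natural isomorphism of ungraded lines $\lambda(D)\cong\lambda(\det D)$, where $\det D$ is the top exterior power over $A\ls{z}$.
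\end{prop}
\begin{proof}
If $N$ is a model of $D$, then $\det N$ is a model of $\det D$. So Lemma \ref{lm:model} gives an isomorphism
\[\beta_N\colon\lambda(D)\cong\det(N/z^{-1}N)\cong\lambda(\det D).\]

We claim that $\beta_N$ is independent of $N$. The ring $A$ embeds into the product of its Artinian local quotients, so we may assume that $A$ is Artinian local. Then all models are free, since they are free modulo the nilpotent maximal ideal of $A$. Hence any two models differ by an element $h\in\GL_r(A\ls{z})$. We have to show that $h$ acts on $\lambda(D)$ by the same scalar as $\det h$ acts on $\lambda(\det D)$. Both scalars define homomorphisms $\GL_r(A\ls{z})\to A^\times$. The ring $A\ls{z}$ is local with infinite residue field, so both homomorphisms factor through the determinant. They agree on the matrices $\mathrm{diag}(f,1,\dots,1)$ because $\lambda$ is compatible with direct sums. This proves the claim.

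For general $D$, choose locally a model of $D\oplus A\ls{z}^m$ using Lemma \ref{lm:stablemodel}. The standard model trivializes $\lambda(A\ls{z}^m)$, and we obtain
\[\lambda(D)\cong\lambda(D\oplus A\ls{z}^m)\cong\lambda(\det D).\]
By Lemma \ref{lm:model} this composite does not change if we increase $m$ by adding a free summand to the model. By the claim it does not depend on the model. So the local isomorphisms glue and the result is natural.
\end{proof}

\section{The Herr complex}

In this section we prove the local formula, first over $\Q_p$ and then over $K$.

\subsection{Setting}

Equip $A\ls{T}$ with the continuous $A$-algebra endomorphisms
\[\varphi(T)=(1+T)^p-1,\qquad\sigma_b(T)=(1+T)^b-1\quad(b\in\Z_p^\times).\]
We apply the previous sections with the coordinate $z=-T$. Put $e=1$ for odd $p$ and $e=2$ for $p=2$. Let $\Delta\subset\Z_p^\times$ be the torsion subgroup and let
\[\gamma_n=\sigma_{\exp(p^n)}\quad(n\geq e),\qquad\gamma=\gamma_e.\]
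Thus $\Z_p^\times=\Delta\times\gamma^{\Z_p}$ and $\gamma_n=\gamma^{p^{n-e}}$.

\begin{defn}
A \defterm{cyclotomic module} is a finitely generated projective $A\ls{T}$-module $D$ with commuting continuous semilinear actions of $\varphi$ and $\Z_p^\times$, such that $\varphi^*D\to D$ is an isomorphism. Its \defterm{Herr complex} $\RG(D)$ is the Koszul complex, in degrees $0,1,2$, of the operators $\varphi-1$ and $1-\gamma$ on $D^\Delta$.
\end{defn}

Fix a cyclotomic module $D$. The elements $(1+T)^i$ for $0\leq i<p$ form a basis of $A\ls{T}$ over its image under $\varphi$. So for every $n$ we have a topological decomposition
\begin{equation}\label{eq:decomposition}
D=\bigoplus_{i\in\Z/p^n}(1+T)^i\varphi^n(D),
\end{equation}
and $\sigma_b$ maps the summand with index $i$ onto the summand with index $bi$. The operator $\psi$ is defined by $\psi\big(\sum_{i=0}^{p-1}(1+T)^i\varphi(x_i)\big)=x_0$. It is continuous, commutes with $\Z_p^\times$ and satisfies $\psi\varphi=\id$ and $\psi(\varphi(f)x)=f\psi(x)$.

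\begin{lm}\label{lm:estimates}
The following statements hold.
\begin{enumerate}
\item $D^\Delta$ is the image of a natural continuous projector on $D$.
\item There is an open submodule $U\subset D$ on which $\varphi^n$ tends to zero uniformly.
\item There is a bounded submodule $U'\subset D$ such that for each $x\in D$ we have $\psi^n(x)\in U'$ for large $n$.
\item $\gamma_n\to\id$.
\end{enumerate}
\end{lm}
\begin{proof}
The group $\Delta$ acts faithfully on $\F_p\ls{T}$. So the $p$-adic completion of $\Z_p\ls{T}$ contains an element $w$ with $\sum_{b\in\Delta}\sigma_b(w)=1$. The projector in (1) is $x\mapsto\sum_{b\in\Delta}\sigma_b(wx)$.

Suppose $p^a=0$ in $A$ and let $t=T^{p^{a-1}}$. Since $\varphi(T)\equiv T^p$ modulo $p$, we have $\varphi(t)=t^p$. Choose $c\geq0$ such that $\varphi(\fD)$ and $\psi(\fD)$ lie in $t^{-c}\fD$. Then
\[\varphi(t^i\fD)\subset t^{pi-c}\fD,\qquad\psi(t^{-i}\fD)\subset t^{-\lceil i/p\rceil-c}\fD.\]
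So we may take $U=t^{c+1}\fD$ and $U'=t^{-2c-1}\fD$.

Finally, fix $c\geq 1$. Since $p$ is nilpotent in $A$, for large $n$ we have $\gamma_n(T)/T\in1+T^cA\ps{T}$. It follows that $(\gamma_n-1)(T^iA\ps{T})\subset T^{i+c}A\ps{T}$ for all $i\in\Z$. By continuity, for large $n$ the operator $\gamma_n-1$ also sends a fixed finite set of generators of $\fD$ into $T^c\fD$. Now (4) follows from the identity
\[(\gamma_n-1)(fx)=(\gamma_nf-f)\,\gamma_nx+f\,(\gamma_nx-x).\qedhere\]
\end{proof}

\subsection{The kernel of $\psi$}\label{sect:kernel}

Let $V\subset D^\Delta$ be the kernel of $\psi$. For $n\geq e$ define
\[h_n\colon D\longrightarrow V,\qquad h_n(x)=\sum_{b\in\Delta}\sigma_b\big((1+T)\varphi^n(x)\big).\]
The kernel of $\psi$ on $D$ is the sum of the terms of \eqref{eq:decomposition} with $i\in(\Z/p^n)^\times$. This group is the product of $\Delta$ and the cyclic group of order $p^{n-e}$ generated by $\exp(p^e)$. Therefore, $h_n$ is a topological isomorphism onto its image and
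\begin{equation}\label{eq:V}
V=\bigoplus_{j=0}^{p^{n-e}-1}\gamma^jh_n(D),\qquad h_n(D)=\bigoplus_{j=0}^{p-1}\gamma_n^jh_{n+1}(D).
\end{equation}
In particular, $V$ is a Tate module, and it has a lattice if $D$ does.

Write $\exp(p^n)=1+p^nu_n$, so that $u_n$ tends to $1$ in $\Z_p$. Define automorphisms of $D$ by
\[g_n=(1+T)^{u_n}\gamma_n,\qquad g_\infty=1+T.\]
Since $\gamma_n(1+T)=(1+T)\varphi^n((1+T)^{u_n})$, we have $\gamma_nh_n=h_ng_n$. We also have $h_{n+1}=h_n\varphi$. So the second decomposition in \eqref{eq:V} becomes
\begin{equation}\label{eq:step}
D=\bigoplus_{j=0}^{p-1}g_n^j\varphi(D),\qquad g_n^p\varphi=\varphi g_{n+1}.
\end{equation}
Both formulas remain true for $n=\infty$, with $g_{n+1}$ read as $g_\infty$.

We have $1-g_\infty=z$, and $g_n\to g_\infty$ by Lemma \ref{lm:estimates}(4). Hence
\begin{equation}\label{eq:convergence}
(1-g_n)z^{-1}\to\id.
\end{equation}
By Lemma \ref{lm:perturb} the operator $1-g_n$ is an automorphism for large $n$. Proposition \ref{prop:induction} then shows that $1-\gamma$ is an automorphism of $V$.

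\begin{prop}\label{prop:iwasawa}
The complex $\RG(D)$ is perfect and commutes with base change. There is a natural isomorphism $\lambda(1-\gamma|_V)\cong\det\RG(D)^{-1}$.
\end{prop}
\begin{proof}
The first sentence is proved in \cite[Section 5.1]{EG}. So we may work Nisnevich locally and assume that $D$ has a lattice.

Let $C$ be the complex $\psi-1\colon D^\Delta\to D^\Delta$ in degrees $0,1$. The maps $\id$ and $-\psi$ define a surjection from the complex $\varphi-1\colon D^\Delta\to D^\Delta$ onto $C$, with kernel $V[-1]$. As $1-\gamma$ is bijective on $V$, we get a natural quasi-isomorphism
\[\RG(D)[1]\simeq\Cone(1-\gamma\colon C\to C).\]
Thus $P=(1-\gamma,\id\colon C\rightrightarrows C)$ is a pair with $\delta(P)\cong\det\RG(D)^{-1}$.

Let $U,U'$ be as in Lemma \ref{lm:estimates}. The series $s(x)=\sum_{i\geq0}\varphi^i(x)$ converges for $x\in U$, and $\psi s(x)=s(x)$ if moreover $\psi(x)=0$. So a lattice $L\subset V$ contained in $U$ comes with a map $s\colon L\to C$. We claim that its cone
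\begin{equation}\label{eq:cone}
L\xrightarrow{\ s\ }D^\Delta\xrightarrow{\psi-1}D^\Delta
\end{equation}
is perfect. The terms are flat, so it suffices to check that the cohomology is finitely generated.
\begin{itemize}
\item The map $s$ is injective since $(1-\varphi)s=\id$.
\item The kernel $Z$ of $\psi-1$ lies in $U'$, so it is bounded. The operator $1-\varphi$ maps $Z$ continuously to $V$. Hence the elements $x\in Z\cap U$ with $(1-\varphi)x\in L$ form an open submodule of $Z$. They satisfy $x=s((1-\varphi)x)$. So $Z/s(L)$ is finitely generated.
\item Every $x$ is congruent to $\psi^n(x)$ modulo the image of $\psi-1$, so $D^\Delta\cap U'$ surjects onto the cokernel. For $x\in D^\Delta\cap U$ we have $x=(\psi-1)\sum_{i\geq1}\varphi^i(x)$. So the cokernel is a quotient of a bounded module by an open submodule.
\end{itemize}

Consequently, $s$ is a Fredholm morphism to $P$ from every sufficiently small lattice pair $(L,L')$ for $1-\gamma$. These morphisms are compatible with inclusions. By Lemma \ref{lm:fredholm} they define an isomorphism $\lambda(1-\gamma|_V)\cong\delta(P)$ which is independent of choices.

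It remains to treat a base change $A\to B$. Let $Q_A$ be the complex \eqref{eq:cone} and $Q_B$ the same complex for the completed base changes of $D$ and $L$. The map $Q_A\otimes_AB\to Q_B$ is a map of perfect complexes. The residue field $k$ of a maximal ideal of $B$ is finite. So completed base change to $k$, from either $A$ or $B$, is the ordinary tensor product, and both complexes become $Q_k$ after tensoring with $k$. Thus the map is a quasi-isomorphism, and Lemma \ref{lm:fredholm} gives the required compatibility.
\end{proof}

\subsection{Passing to the limit}

\begin{thm}\label{thm:local}
For a cyclotomic module $D$ there is a natural isomorphism of graded lines
\[\lambda(D)\cong\det\RG(D)^{-1}.\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:iwasawa} it suffices to construct a natural isomorphism $\lambda(D)\cong\lambda(1-\gamma|_V)$. By descent we may assume that $D$ has a lattice.

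Apply Proposition \ref{prop:induction} to \eqref{eq:V} and \eqref{eq:step}. For large $n$ we obtain natural isomorphisms
\[\iota_n\colon\lambda(1-g_n)\longrightarrow\lambda(1-\gamma|_V),\qquad t_n\colon\lambda(1-g_{n+1})\longrightarrow\lambda(1-g_n).\]
Induction in stages gives $\iota_{n+1}=\iota_nt_n$. For $n=\infty$ the decomposition \eqref{eq:step} gives a natural automorphism $t_\infty$ of the line $\lambda(1-g_\infty)=\lambda(D)$. It is multiplication by a unit $c(D)\in A^\times$.

Choose a lattice pair $(\Lambda,\Lambda')$ for $z$. By \eqref{eq:convergence} and Lemma \ref{lm:perturb} we have $(1-g_n)\Lambda=z\Lambda$ for large $n$. Then $(\Lambda,\Lambda')$ is also a lattice pair for $1-g_n$, with the same line \eqref{eq:latticepair}. This gives an isomorphism
\[\kappa_n\colon\lambda(D)\longrightarrow\lambda(1-g_n).\]
If $\Lambda_1\subset\Lambda_2$ are lattices, the same lemma shows that $1-g_n$ and $z$ induce the same map $\Lambda_2/\Lambda_1\to z\Lambda_2/z\Lambda_1$ for large $n$. By Remark \ref{rmk:dependence}, any two lattice pairs therefore define the same $\kappa_n$ for large $n$.

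We claim that for large $n$
\begin{equation}\label{eq:stationary}
t_n\kappa_{n+1}=\kappa_nt_\infty.
\end{equation}
For $n\leq\infty$ let $\Phi_n\colon D^p\to D$ be the isomorphism $(x_j)\mapsto\sum_jg_n^j\varphi(x_j)$. The operators $\Phi_\infty(x_0,\dots,x_{p-1})\mapsto\varphi(x_j)$ on $D$ are continuous and commute with $T^{p^a}=\varphi(T^{p^{a-1}})$. So they map $T^i\fD$ into $T^{i-c}\fD$ for a constant $c$ independent of $i$. As $g_n^j\to g_\infty^j$, it follows that $\Phi_n\Phi_\infty^{-1}\to\id$. By Lemma \ref{lm:perturb} the lattices
\[L=\Phi_n(\Lambda^p),\qquad L'=L+\varphi(\Lambda')\]
are then the same for all large $n$, including $n=\infty$. Increasing $n$, we also have $(1-g_n)L=zL$, and we may compute $\kappa_n$ with $(L,L')$ and $\kappa_{n+1}$ with $(\Lambda,\Lambda')$. By Proposition \ref{prop:induction}(2), both $t_n$ and $t_\infty$ are now induced by the same two isomorphisms
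\[\varphi\colon\Lambda'/\Lambda\longrightarrow L'/L,\qquad\varphi\colon\Lambda'/z\Lambda\longrightarrow L'/zL.\]
This proves \eqref{eq:stationary}.

We conclude that $\iota_{n+1}\kappa_{n+1}=c(D)\,\iota_n\kappa_n$ for large $n$. Hence the sequence of isomorphisms
\[c(D)^{-n}\,\iota_n\kappa_n\colon\lambda(D)\longrightarrow\lambda(1-\gamma|_V)\]
is eventually constant, and its limit is independent of the lattice pair. To check compatibility with a given isomorphism or base change, transport the lattice pair along it and take $n$ large enough on both sides.
\end{proof}

\begin{remark}
The index from which the sequence is constant depends on $D$ and $A$. The factor $c(D)^{-n}$ is what allows the isomorphisms to glue over the infinitesimal thickenings which make up the formal stack.
\end{remark}

\begin{example}
Suppose $\det D\cong N\otimes_AA\ls{T}$ as an $A\ls{T}$-module, where $N$ is an invertible $A$-module. Then Theorem \ref{thm:local}, Proposition \ref{prop:lambdadet} and Lemma \ref{lm:model} give $\det\RG(D)\cong N^{-1}$.
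\end{example}

\subsection{General $p$-adic fields}

We follow the conventions of \cite[Chapter 2]{EG}. Let $\Gamma_K$ be the Galois group of the cyclotomic $\Z_p$-extension of $K$. It is an open subgroup of $\Gamma_{\Q_p}=\Z_p^\times/\Delta$, generated by $\gamma^m$ for some power $m$ of $p$. An \'etale $(\varphi,\Gamma)$-module $M$ for $K$ is a finitely generated projective module over the period ring $\bA_{K,A}$, with commuting continuous semilinear actions of $\varphi$ and $\Gamma_K$ such that $\varphi^*M\cong M$. Its Herr complex $\RG(M)$ is the Koszul complex of $\varphi-1$ and $1-\gamma^m$ on $M$. We use two standard facts about the period rings:
\begin{itemize}
\item $\bA_{\Q_p,A}=A\ls{T}^\Delta$, and $A\ls{T}$ is a Galois extension of this ring with group $\Delta$.
\item $\bA_{K,A}$ is finite \'etale over $\bA_{\Q_p,A}$ of degree $[K:\Q_p]/m$, compatibly with $\varphi$, $\Gamma_K$ and base change in $A$.
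\end{itemize}

Let $\Ind M=\bigoplus_{j=0}^{m-1}\gamma^j\otimes M$ be the induction from $\Gamma_K$ to $\Gamma_{\Q_p}$, and put
\[D(M)=A\ls{T}\otimes_{\bA_{\Q_p,A}}\Ind M.\]
This is a cyclotomic module with $D(M)^\Delta=\Ind M$. The map $1+\gamma+\dots+\gamma^{m-1}$ and the inclusion define a quasi-isomorphism from the complex $1-\gamma^m\colon M\to M$ to the complex $1-\gamma\colon\Ind M\to\Ind M$. It commutes with $\varphi$, so there is a natural quasi-isomorphism $\RG(M)\simeq\RG(D(M))$.

\begin{thm}\label{thm:det}
For an \'etale $(\varphi,\Gamma)$-module $M$ of rank $r\geq1$ there is a natural isomorphism
\[\det\RG(M)\cong\det\RG(\det M)\otimes\det\RG(\one)^{\otimes(r-1)}.\]
\end{thm}
\begin{proof}
Theorem \ref{thm:local} and Proposition \ref{prop:lambdadet} give a natural isomorphism
\begin{equation}\label{eq:viadet}
\det\RG(M)\cong\lambda(\det D(M))^{-1}.
\end{equation}
For a finite \'etale ring map $R\to R'$ and a projective $R'$-module $M$ of rank $r$ there is a canonical isomorphism
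\[\det\nolimits_R(M)\cong\mathrm{Nm}_{R'/R}(\det\nolimits_{R'}M)\otimes\det\nolimits_R(R')^{\otimes r},\]
obtained by descent from the case where $R'$ is a product of copies of $R$. Apply it to each summand of $\Ind M$. We find that the module $\det D(M)$ depends, naturally, only on $r$ and $\det M$. So it is the same for $M$ and for $M'=\det M\oplus\one^{\oplus(r-1)}$. By \eqref{eq:viadet} we obtain $\det\RG(M)\cong\det\RG(M')$.
\end{proof}

\section{Volume forms on Emerton--Gee stacks}

In this section we apply Theorem \ref{thm:det} to the adjoint module.

\subsection{The canonical bundle}

Let $G$ be a smooth affine group scheme over $\Z_p$ with Lie algebra $\g$. An $A$-point $x$ of $\cX_G$ is an exact tensor functor from representations of $G$ on finite free $\Z_p$-modules to \'etale $(\varphi,\Gamma)$-modules for $K$ with coefficients in $A$. By \cite[Theorem 1.2]{Min2} this is a formal algebraic stack, locally of finite presentation over $\Spf\Z_p$. So a line bundle on $\cX_G$ is a natural assignment of an invertible $A$-module to each point over each coefficient ring $A$.

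\begin{defn}\label{def:canonical}
The \defterm{canonical bundle} $\omega_G$ of $\cX_G$ is the line bundle
\[x\longmapsto\det\big((\RG(x(\g))[1])^\vee\big)\cong\det\RG(x(\g)).\]
A \defterm{volume form} on $\cX_G$ is an isomorphism $\omega_G\cong\cO_{\cX_G}$.
\end{defn}

\begin{remark}
For reductive $G$ it is shown in \cite{Min1,Min2} that $(\RG(x(\g))[1])^\vee$ is the cotangent complex of the derived Emerton--Gee stack, and that this derived stack is classical up to nilcompletion. So in this case $\omega_G$ is the determinant of the cotangent complex of $\cX_G$ itself. For other groups it is the virtual canonical bundle.
\end{remark}

For a character $\nu$ of $G$, viewed as a representation of rank one, let $\cL(\nu)$ be the line bundle
\[x\longmapsto\det\RG(x(\nu))\otimes\det\RG(\one)^{-1}.\]

\begin{prop}\label{prop:lines}
The following statements hold.
\begin{enumerate}
\item For every representation $W$ of $G$ the line bundle $x\mapsto\det\RG(x(W))$ is isomorphic to $\cL(\det W)$. In particular, $\omega_G\cong\cL(\det\g)$.
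\item $\cL(\nu_1\nu_2)\cong\cL(\nu_1)\otimes\cL(\nu_2)$.
\end{enumerate}
\end{prop}
\begin{proof}
The line $\det\RG(\one)$ is pulled back from $\Spf\Z_p$, so it is trivial. We have $\det x(W)=x(\det W)$, so (1) follows from Theorem \ref{thm:det}. Statement (2) is the case $W=\nu_1\oplus\nu_2$ of (1).
\end{proof}

\subsection{Unimodular groups}

\begin{thm}\label{thm:volume}
If $G$ is unimodular, then $\cX_G$ has a volume form. If $G$ has connected fibers, the converse holds as well.
\end{thm}
\begin{proof}
The first statement follows from Proposition \ref{prop:lines}(1).

For the converse, let $x_0$ be the trivial point over $A$, so that $\RG(x_0(\g))=\g\otimes\RG(\one)$. By Theorem \ref{thm:local} the Euler characteristic of $\RG(\one)$ is $-d$, where $d=[K:\Q_p]$. An element $h\in G(A)$ is an automorphism of $x_0$. It acts on the fiber of $\omega_G$ by $\nu(h)^{-d}$, where $\nu=\det\g$. If $\omega_G$ is trivial, this action is trivial. Taking the universal element over $A=\cO(G)/p^a$, we get $\nu^d\equiv1$ modulo $p^a$ for all $a$. The ring $\cO(G)$ is a noetherian domain in which $p$ is not invertible, so $\nu^d=1$. As the generic fiber of $G$ is connected, $\nu=1$.
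\end{proof}

\begin{example}
Connected reductive groups are unimodular. Taking $G=\GL_d$, we see that the stack of rank $d$ \'etale $(\varphi,\Gamma)$-modules of \cite{EG} has trivial canonical bundle. If $G$ is semisimple, it has no nontrivial characters. So by Proposition \ref{prop:lines} the determinant of cohomology of every representation is trivial on $\cX_G$.
\end{example}

\begin{example}\label{ex:parabolic}
Let $P$ be a proper parabolic subgroup of a connected reductive group and $H$ its Levi quotient. The character $\nu=\det\mathfrak p$ is nontrivial and factors through $H$. So $\cX_P$ has no volume form, and $\omega_P$ is the pullback of $\cL(\nu)$ along $\cX_P\to\cX_H$. If $\nu=\rho^2$ for a character $\rho$ of $H$, the pullback of $\cL(\rho)$ is a square root of $\omega_P$.
\end{example}

\subsection{$L$-groups}

Suppose now that $G$ is an extension of a finite \'etale group scheme $\overline G$ by a connected reductive group $G^\circ$. Fix a point $y\colon\Spf\Z_p\to\cX_{\overline G}$ and let $\cX_{G,y}$ be the fiber of $\cX_G\to\cX_{\overline G}$ over $y$. If $G$ is the $L$-group of a reductive group over $K$, formed with a finite Galois group $\overline G$, and $y$ is the tautological point, this is the stack of $L$-parameters. Since $\overline G$ has zero Lie algebra, the canonical bundle of $\cX_{G,y}$ is the restriction of $\omega_G$.

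\begin{thm}\label{thm:Lgroup}
The canonical bundle of $\cX_{G,y}$ is trivial.
\end{thm}
\begin{proof}
The character $\det\g$ is trivial on $G^\circ$, so it comes from a character $\bar\nu$ of $\overline G$. On $\cX_{G,y}$ the module $x(\det\g)$ is identified with the base change of $y(\bar\nu)$. By Proposition \ref{prop:lines} the canonical bundle is therefore pulled back from $\Spf\Z_p$, where every line bundle is trivial.
\end{proof}

\end{document}
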